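\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{quest}[subsubsection]{Question}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\sX}{\mathcal X}\newcommand{\sY}{\mathcal Y}\newcommand{\sZ}{\mathcal Z}
\newcommand{\sU}{\mathcal U}\newcommand{\sW}{\mathcal W}\newcommand{\sT}{\mathcal T}
\newcommand{\sS}{\mathcal S}\newcommand{\sO}{\mathcal O}\newcommand{\sE}{\mathcal E}
\newcommand{\sP}{\mathcal P}\newcommand{\sR}{\mathcal R}\newcommand{\sN}{\mathcal N}
\newcommand{\sL}{\mathcal L}\newcommand{\Q}{\mathbb Q}\newcommand{\LL}{\mathbb L}
\newcommand{\Ga}{\mathbb G_a}\newcommand{\Gm}{\mathbb G_m}
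\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fu}{\mathfrak u}\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cl}{\mathrm{cl}}\newcommand{\red}{\mathrm{red}}\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\sing}{\mathrm{sing}}\newcommand{\RK}{R^{\mathrm{dAff}}}
\newcommand{\Kinf}{K^{\mathrm{inf}}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hdg}{Hdg}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lie}{Lie}

\title[Atiyah--Segal completion beyond nice stabilizers]{Atiyah--Segal completion for algebraic $K$-theory of stacks: beyond nice stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

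\begin{abstract}
Let a linear algebraic group $G$ act on a derived algebraic space $X$ in characteristic zero. Elmanto, Kubrak and Sosnilo proved that the completion of $K([X/G])$ at the augmentation ideal is right Kan extended from affine schemes, provided that every stabilizer is nice. We show that, for $X$ almost of finite type, it suffices that the stabilizers of the closed singular points be reductive. This covers all quotient stacks with a good moduli space, with arbitrary singularities. The same method treats reductive groups acting on projective schemes. The condition on stabilizers is optimal, since every non-reductive group gives a counterexample. These results follow from a necessary and sufficient criterion in terms of Hodge cohomology, which makes no assumption on stabilizers. We also determine the groups $H$ for which the theorem holds for all projective $H$-schemes.
\end{abstract}

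\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the nonconnective algebraic $K$-theory of singular stacks over a field $k$ of characteristic zero. By a \textbf{quotient stack} we mean a derived stack $\sX=[X/G]$, where $G$ is a linear algebraic group over $k$ and $X$ is a derived algebraic space with affine diagonal whose classical truncation $X^\cl$ is of finite type over $k$. The spectrum $K(\sX)=K(\Perf(\sX))$ can be completed at the augmentation ideal $I_G\subset K_0(BG)$, and there is a natural map
\begin{equation}\label{eq:as}
K(\sX)^\wedge_{I_G}\longrightarrow \RK K(\sX):=\lim_{\Spec R\to\sX}K(R).
\end{equation}
The limit runs over derived affine schemes. We say that \textbf{AS completion holds} for $\sX$ if \eqref{eq:as} is an equivalence.

Elmanto, Kubrak and Sosnilo prove that AS completion holds if $\sX$ is ANS, that is, if the identity component of every stabilizer is a torus \cite[Theorem 1.1.1]{EKS}. They also show that it fails for $B\Ga\times\Spec\Q[\varepsilon]$, where $\varepsilon^2=0$ \cite[\S8.3]{EKS}. For smooth $X$, on the other hand, Krishna and Nath need no condition on stabilizers \cite{KN}. This leaves the following problem.

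\begin{quest}\label{q}
For which singular stacks does AS completion hold?
\end{quest}

\begin{exam}
The stack $[\mathbb A^2/SL_2]\times\Spec k[\varepsilon]$ has two points. The complement of the closed point is $B\Ga\times\Spec k[\varepsilon]$, the counterexample just mentioned. Nevertheless, Theorem \ref{thm:main} shows that AS completion holds for the whole stack. So the property does not pass to open substacks, and it cannot be tested one stabilizer at a time.
\end{exam}

\subsection{Formulation of main results}
We call $\sX$ \textbf{almost of finite type} if all the sheaves $\pi_i\sO_\sX$ are coherent. This is automatic if $\sX$ is classical. We write $\Sing(\sX)$ for the reduced complement of the largest open substack that is smooth over $k$. A representable morphism is \textbf{quasi-projective} if its source carries a line bundle that is relatively ample on classical truncations, and \textbf{projective} if it is also proper. Reductive groups may be disconnected.

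\begin{thm}\label{thm:main}
Let $\sX$ be a quotient stack, almost of finite type. Assume one of the following.
\begin{enumerate}
\item Every closed point of $\Sing(\sX)$ has a reductive stabilizer.
\item $\sX$ is projective over a quotient stack whose closed points have reductive stabilizers.
\end{enumerate}
Then $K(\sX)^\wedge_{I_G}\to\RK K(\sX)$ is an equivalence.
\end{thm}

The closed points of a stack with a good moduli space have reductive stabilizers \cite[Proposition 12.14]{Alp}. Also, $\RK K(\sX)$ is the completion of $K(\sX)$ along the motivic filtration of \cite[\S9.2]{EKS}. Hence we obtain:

\begin{cor}
Let $\sX=[X/G]$ be almost of finite type. Suppose that $\sX^\cl$ has a good moduli space, or that $G$ is reductive and $X$ is equivariantly projective over an affine $G$-scheme. Then AS completion holds, and the motivic completion of $K(\sX)$ is $K(\sX)^\wedge_{I_G}$.
\end{cor}

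Theorem \ref{thm:main} follows from an exact answer to Question \ref{q}. To state it, embed $G$ in $GL_n$ and rewrite $\sX$ as $[X/GL_n]$. Put
\[
\Hdg^j(\sX)=R\Gamma(\sX,\Lambda^j\LL_{\sX/k})[j],\qquad
\Hdg^j_\cdh(\sX)=\Tot R\Gamma_\cdh(X^\cl\times GL_n^\bullet,\Omega^j_{/k})[j].
\]
We refer to $j$ as the \textbf{weight}. Both are graded modules over $\Hdg^*(BGL_n)=k[c_1,\dots,c_n]$, where $c_i$ has weight $i$. Using the derived tensor product, define
\[
\Theta^*(\sX)=\fib\bigl(\Hdg^*(\sX)\to\Hdg^*_\cdh(\sX)\bigr)\otimes_{k[c_1,\dots,c_n]}k .
\]

We also need a supply of vector bundles. Call a stack \textbf{basic} if it is a quotient stack $[V/H]$ with $V$ quasi-affine and $H$ reductive. Call it \textbf{locally basic} if it has a representable Nisnevich cover by basic stacks. A quotient stack $\sX$ is \textbf{admissible} if $\Sing(\sX)$ has a locally basic open neighbourhood. This places no restriction on stabilizers. It holds whenever $\sX$ is quasi-projective over $BG$, and it holds for ANS stacks and for the stacks of Theorem \ref{thm:main} (Lemma \ref{lem:basic}).

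\begin{thm}\label{thm:crit}
Let $\sX$ be an admissible quotient stack. Then AS completion holds for $\sX$ if and only if, for each $i$, the group $\pi_i\Theta^j(\sX)$ vanishes for all but finitely many $j$.
\end{thm}

This criterion also recovers the theorem of \cite{EKS}, which allows non-coherent homotopy sheaves (Remark \ref{rem:ans}). Its ``only if'' direction shows that both hypotheses of Theorem \ref{thm:main}(1) are sharp.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item Let $H$ be any non-reductive linear algebraic group. There is a classical affine $H$-scheme $X$ of finite type such that $[X/H]$ has a single closed point, this point has stabilizer $H$, and AS completion fails for $[X/H]$.
\item Let $\sX$ be a classical, locally basic quotient stack that is not ANS. Then AS completion fails for some derived quotient stack with classical truncation $\sX$.
\end{enumerate}
\end{thm}

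Finally, we determine how far the counterexample of \cite{EKS} extends.

\begin{thm}\label{thm:BH}
For a linear algebraic group $H$ with unipotent radical $U$, the following are equivalent.
\begin{enumerate}
\item Some cocharacter of $H_{\bar k}$ acts on $\Lie U_{\bar k}$ with strictly positive weights.
\item AS completion holds for every stack that is almost of finite type and projective over $BH$.
\item AS completion holds for $BH^\circ\times\Spec k[\varepsilon]$.
\end{enumerate}
\end{thm}

For example, parabolic subgroups of reductive groups satisfy (1). We do not treat positive characteristic, and we do not decide whether admissibility can be dropped from Theorem \ref{thm:crit}.

\subsection{Relation with previous works}
Completion theorems for smooth projective varieties are due to Krishna \cite{Kri} and Tabuada--Van den Bergh \cite{TV}. For $G$-theory, and hence for smooth spaces, they are due to Carlsson--Joshua \cite{CJ} and Krishna--Nath \cite{KN}. The closest earlier work is \cite{EKS}. From it we take the formulation \eqref{eq:as} and the plan of using the trace map to reduce to a comparison of unipotent and formal loops. These two loop stacks, and the scaling action on them, come from Ben-Zvi--Nadler \cite{BN} and Chen \cite{Che}.

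In \cite{EKS} the two loop stacks coincide. For our stacks they differ, and we prove that they have the same functions. The reason is a finiteness statement in invariant theory: a closed orbit of pairs (point, nilpotent infinitesimal automorphism) has zero second component. Related finiteness properties of Hochschild homology of smooth quotients appear in work of Halpern-Leistner--Pomerleano \cite{HLP}.

An essential input is the theorem of Levy--Sosnilo \cite{LS} that truncating invariants of stacks are nilinvariant. We deduce excision from it using derived blow-ups, as in \cite{KST,Kha,LT}. A short geometric argument takes the place of Milnor excision.

\subsection{Outline}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:cdh} treats cdh excision. Section \ref{sec:HH} identifies the Atiyah--Segal map for Hochschild homology, modulo the augmentation ideal, with the map from a direct sum to a product. Section \ref{sec:K} proves Theorems \ref{thm:crit} and \ref{thm:main}. Section \ref{sec:conv} proves Theorems \ref{thm:BH} and \ref{thm:sharp}.

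\section{Preliminaries}\label{sec:prelim}

Tensor products and pushforwards are derived. Quotient stacks have finite cohomological dimension for quasi-coherent sheaves, since $GL_n$ is linearly reductive. Resolution of singularities is functorial for smooth morphisms \cite[Theorem 3.36]{Kol}. Hence every reduced quotient stack has a projective resolution that is an isomorphism over its smooth locus.

\subsection{Basic and admissible stacks}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item A stack that is quasi-projective over a (locally) basic stack is (locally) basic. For every linear algebraic group $H$, the stack $BH$ is basic.
\item Let $\sZ$ be a closed substack of a quotient stack $\sX$, and suppose that its closed points have reductive stabilizers. Then there is an affine \'etale map $[\Spec A/GL_m]\to\sX^\cl$ whose image contains $\sZ$. This image defines a locally basic open substack of $\sX$.
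\item Admissible stacks are perfect, and localizing invariants take Nisnevich squares of admissible stacks to cartesian squares.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $\Gm$-torsor of an ample line bundle is quasi-affine, and $BH\to BGL_n$ is quasi-projective by Chevalley's theorem.

(2) The map $\sW=[\Spec A/GL_m]\to\sX^\cl$ exists by \cite[Theorem 1.1]{AHR} and quasi-compactness. Let $\sU$ be its image, and let $\sW^{(d)}\to\sU$ parametrize unordered $d$-tuples of distinct points in the fibres of $\sW$. This map is representable and \'etale. It is an isomorphism over the locus where the fibres of $\sW$ have exactly $d$ points. So the $\sW^{(d)}$, $d\ge1$, form a Nisnevich cover of $\sU$ (compare \cite[Theorem 1.11]{AHHR}).

Since $\sU$ has affine diagonal, $\sW^{(d)}$ is affine over $[\sW^d/\Sigma_d]$. It is therefore the quotient of an affine scheme by a reductive group, which we may take to be a general linear group. The cover extends uniquely to the derived structure. The tautological vector bundle lifts along the Postnikov tower, because $\sW^{(d)}$ has no higher quasi-coherent cohomology. The frame bundle of the lift has affine truncation, so it is affine.

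(3) Consider the property that complexes with any prescribed closed support are generated by perfect ones. It holds on a basic stack, using Koszul complexes tensored with vector bundles. It holds on a smooth quotient stack, using coherent sheaves \cite{DG}. It glues along Nisnevich squares by the Thomason--Neeman argument \cite[\S6]{HR}. An admissible stack is built from basic and smooth stacks by finitely many Nisnevich squares, so it has this property. The resulting localization sequences give excision.
\end{proof}

\subsection{Reduction modulo the Atiyah--Segal ideal}
For $G\subset GL_n$, the ideals $I_G$ and $I_{GL_n}$ define the same completion; see \cite[Corollary 6.1]{EG} and \cite[\S2]{KN}. \emph{From now on $G=GL_n$, regarded as a group over $\Q$}, and all quotient stacks are written $\sY=[Y/G]$. Inductions on dimension refer to $\dim Y^\cl$.

The ideal $I=I_G$ is generated by $a_i=[\Lambda^i\Q^n]-\binom ni$ for $1\le i\le n$. For a $K(BG)$-module $M$, let $M/I$ be its tensor product with the $n$ cofibres $K(BG)/a_i$.

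We use four invariants $E$: $K$-theory, Hochschild homology $HH$, negative cyclic homology $HC^-$, and $\Kinf=\fib(K\to HC^-)$. Here $HH$ and $HC^-$ are taken over $\Q$. The map $Y\to\sY$ is a Zariski-local surjection, so by \cite[\S4]{EKS}
\begin{equation}\label{eq:tot}
\RK E(\sY)\simeq\Tot E(Y\times G^\bullet).
\end{equation}
This is $I$-complete, because $I$ maps to zero in $K_0(Y)$. Put
\[
\delta_E(\sY)=\fib\bigl(E(\sY)\to\RK E(\sY)\bigr)/I .
\]
A complete module $M$ vanishes if $M/I$ does. Therefore \emph{AS completion holds for $\sY$ if and only if $\delta_K(\sY)=0$.}

\subsection{Hodge cohomology modulo Chern classes}
The $c_i$ are the coefficients of the characteristic polynomial on $\fg=\Lie G$. We write $k[c]$ for the ring they generate, and set
\[
\sP_\sY=\Sym(\LL_{\sY/k}[1])\otimes_{k[c]}k,\qquad
P^*(\sY)=R\Gamma(\sY,\sP_\sY)=\Hdg^*(\sY)\otimes_{k[c]}k .
\]
Thus $\sP_\sY$ is a connective quasi-coherent algebra, graded by weights $j\ge0$. Define $P^*_\cdh$ in the same way from $\Hdg^*_\cdh$, so that $\Theta^*=\fib(P^*\to P^*_\cdh)$.

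The functor $\Hdg^j$ is right Kan extended from derived affine schemes \cite[\S A.2]{EKS}. On smooth schemes, $\Omega^j$ has the same Zariski and cdh cohomology \cite[Corollary 2.5]{CHW}. Hence $\Theta^*$ vanishes on smooth stacks.

Let $P^*_\Q$ be defined like $P^*$, with $\Q$ in place of $k$. The transitivity triangle for $\Q\to k$ gives a finite filtration of $P^j_\Q(\sY)$, natural in $\sY$, with graded pieces
\begin{equation}\label{eq:filt}
P^{j-a}(\sY)\otimes_k\Omega^a_{k/\Q}[a],\qquad 0\le a\le j.
\end{equation}

\begin{defn}
A graded complex $M^*$ is \textbf{weight-finite} if, for each $i$, we have $\pi_iM^j=0$ for all but finitely many $j$. Equivalently, $\bigoplus_jM^j\to\prod_jM^j$ is an equivalence.
\end{defn}

Weight-finite complexes are closed under shifts, cofibres and retracts.

\section{Cdh excision}\label{sec:cdh}

In this section $\sX$ is a locally basic quotient stack. Let $\mathsf C^\cl$ be the category of classical stacks that are projective over $\sX^\cl$. Let $\mathsf C$ be obtained from it by adjoining $\sX$ as a final object. A presheaf of spectra $\Phi$ on $\mathsf C$ is \textbf{excisive} if $\Phi(\emptyset)=0$, the map $\Phi(\sX)\to\Phi(\sX^\cl)$ is an equivalence, and $\Phi$ takes abstract blow-up squares in $\mathsf C^\cl$ to cartesian squares. For example, $P^j_\cdh$ is excisive.

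\subsection{Excision for infinitesimal $K$-theory}
Let $s$ be a section of a vector bundle $\sE$ of positive rank on $\sY$. The \textbf{derived blow-up} of $s$ is the pullback along $s$ of the blow-up of the zero section of $\sE$. Its points are the pairs $(y,\ell)$, where $\ell\subset\sE_y$ is a line containing $s(y)$.

\begin{lem}\label{lem:exc}
Let $\sS$ be basic, and let $\Phi$ be a presheaf of spectra on derived stacks quasi-projective over $\sS$. Assume that
\begin{enumerate}
\item[(a)] $\Phi$ is a Zariski sheaf;
\item[(b)] $\Phi(\sY)\to\Phi(\sY_\red)$ is an equivalence for all $\sY$;
\item[(c)] $\Phi$ takes derived blow-up squares to cartesian squares.
\end{enumerate}
Then $\Phi$ takes abstract blow-up squares of classical stacks to cartesian squares.
\end{lem}

\begin{proof}
For a square $\square$ over $\sY$, let $\Phi_\square(\sT)$ be the total fibre of $\Phi(\sT\times_\sY\square)$. As a presheaf on stacks over $\sY$, it again satisfies (a)--(c). Since $\sY$ is basic, each of its closed substacks is the zero locus of a section of a vector bundle.

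\emph{Step 1: closed covers.} Let $\square$ be the square of a closed cover $\sY=\sY_1\cup\sY_2$, where $\sY_i$ is the zero locus of a section $s_i$ of $\sE_i$. By (b), $\Phi_\square(\sT)=0$ if $\sT$ maps set-theoretically into $\sY_1$ or into $\sY_2$.

Let $\widetilde\sY$ be the derived blow-up of $(s_1,s_2)$. Its centre and exceptional divisor lie over $\sY_1\cap\sY_2$, so (c) gives $\Phi_\square(\sY)\simeq\Phi_\square(\widetilde\sY)$. Cover $\widetilde\sY$ by the two open sets $\sU_i$ on which the line $\ell\subset\sE_1\oplus\sE_2$ projects nontrivially to $\sE_i$. At a point of $\sU_1$, if $s_1$ vanishes then so does $s_2$. One of the two sections vanishes at every point, so $\sU_1$ maps into $\sY_2$. Likewise $\sU_2$ maps into $\sY_1$. By (a), $\Phi_\square(\widetilde\sY)=0$.

\emph{Step 2: blow-ups.} Let $\sZ\subset\sY$ be the zero locus of a section $s$ of $\sE$. Set-theoretically, the derived blow-up of $s$ is the union of $\mathrm{Bl}_\sZ\sY$ and $\mathbb P(\sE|_\sZ)$, and these meet in the classical exceptional divisor. By (b), (c) and Step 1, $\Phi$ takes the classical blow-up square to a cartesian square.

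\emph{Step 3: the general case.} Let $\square$ be given by a projective map $f\colon\sY'\to\sY$ that is an isomorphism outside $\sZ$. Embed $\sY'$ in $\operatorname{Proj}\Sym F$, where $F$ is the direct image of a high power of an ample line bundle. The sheaf $F$ is invertible outside $\sZ$.

Let $\sY_1$ be the blow-up of $\sY$ in the product of the ideal of $\sZ$ and the first Fitting ideal of $F$. The strict transform of $F$ is invertible \cite[I, \S5.4]{RG}, so $\sY_1\to\sY$ factors through $\sY'$. The presheaf $\Phi_\square$ vanishes on stacks lying set-theoretically over $\sZ$. Step 2, applied to $\Phi_\square$, therefore gives $\Phi_\square(\sY)\simeq\Phi_\square(\sY_1)$. Finally, $\sY'\times_\sY\sY_1$ is the union of a section over $\sY_1$ and the preimage of $\sZ$. So $\Phi_\square(\sY_1)=0$ by (b) and Step 1.
\end{proof}

\begin{prop}\label{prop:kinf}
The presheaf $\delta_{\Kinf}$ on $\mathsf C$ is excisive.
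\end{prop}

\begin{proof}
By Nisnevich excision we may assume that $\sX$ is basic. We check (a)--(c) for $\Kinf$. Condition (a) is Lemma \ref{lem:basic}(3). Condition (c) holds for every localizing invariant \cite[Theorem A]{Kha}.

For (b), recall that $\Kinf$ is truncating by Goodwillie's theorem; see \cite[\S3]{LT}. Levy and Sosnilo prove that a truncating invariant inverts every nilpotent extension of quasi-geometric stacks satisfying connective perfect generation \cite[Corollaries 6.35 and 6.36]{LS}. Basic stacks satisfy these hypotheses. They have affine diagonal, their vector bundles are compact, and every connective complex receives a $\pi_0$-surjection from a sum of vector bundles.

Conditions (a)--(c) are preserved by base change along the affine maps $X\times G^p\to\sX$ and by limits. By \eqref{eq:tot} they hold for $\delta_{\Kinf}$, and Lemma \ref{lem:exc} applies.
\end{proof}

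\subsection{The singular part of a presheaf}

\begin{lem}\label{lem:orth}
Suppose that $\Phi$ vanishes on the smooth objects of $\mathsf C$ and that $\Psi$ is excisive. Then the mapping spectrum from $\Phi$ to $\Psi$ is zero.
\end{lem}

\begin{proof}
As $\Psi$ is right Kan extended from $\mathsf C^\cl$, we may work on $\mathsf C^\cl$. There, by Voevodsky's theorem \cite[Theorem 3.2.5]{AHW}, the excisive presheaves are the sheaves for the topology generated by abstract blow-up squares. We must show that the sheafification $\Phi'$ of $\Phi$ is zero. Its homotopy sheaves vanish, because every object is covered by smooth ones.

We prove $\Phi'(\sY)=0$ by induction on dimension. By excision we may assume that $\sY$ is integral. A class in $\pi_*\Phi'(\sY)$ dies on a covering sieve. Such a sieve contains a cover obtained by iterating abstract blow-up squares, and hence a projective birational map $\sY'\to\sY$ with $\sY'$ integral. By excision and induction, $\Phi'(\sY)\simeq\Phi'(\sY')$. So the class is zero.
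\end{proof}

Call a presheaf $\Phi$ \textbf{decomposable} if there is a fibre sequence
\[
\Phi^\sing\to\Phi\to\Psi
\]
in which $\Phi^\sing$ vanishes on smooth objects and $\Psi$ is excisive. By Lemma \ref{lem:orth}, this sequence is unique and functorial in $\Phi$. Both conditions are stable under limits and colimits. Hence decomposable presheaves are closed under limits, colimits and extensions, and $\Phi\mapsto\Phi^\sing$ commutes with all of these. For example, $P^j$ is decomposable and $(P^j)^\sing=\Theta^j$.

\section{The Atiyah--Segal map for Hochschild homology}\label{sec:HH}

In this section, all mapping stacks and cotangent complexes are taken over $\Q$.

\subsection{Unipotent loops and the exponential map}
Let $Z\subset\Ga$ be either $\{0,1\}$ or $\Spec\Q[t]/t^2$, and form the prestack $\Sigma Z=*\sqcup_Z*$. The inclusion of $Z$ defines a map $\Sigma Z\to B\Ga$. In the first case, $\Map(\Sigma Z,\sY)$ is the loop stack $\sL\sY$. In the second, it is $\mathbb T[-1]\sY=\Spec_\sY\Sym(\LL_\sY[1])$. For $\sY=BG$ these stacks are $[G/G]$ and $[\fg/G]$. The first case of the next lemma is a variant of \cite[Proposition 2.1.25]{Che}.

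\begin{lem}\label{lem:exp}
For a quotient stack $\sY=[Y/G]$ and either choice of $Z$, the map
\[
\Map(B\Ga,\sY)\to\Map(\Sigma Z,\sY)\times_{\Map(\Sigma Z,BG)}\Map(B\Ga,BG)
\]
is an equivalence.
\end{lem}

\begin{proof}
Fix an animated $\Q$-algebra $R$ and a map $(B\Ga)_R\to BG$. We compare the spaces of lifts to $\sY$ over $(B\Ga)_R$ and over $(\Sigma Z)_R$.

Suppose first that $R$ is discrete. A lift $y$ over the base point has a stabilizer $S\to\mathbb G_{a,R}$, which is a finitely presented monomorphism of group schemes. The first space is the set of $y$ with $S=\mathbb G_{a,R}$. The second is the set of $y$ for which $S$ contains $Z_R$.

To see that these agree, we may assume that $R$ is noetherian. A flat surjective monomorphism of finite presentation is an isomorphism, so the local criterion for flatness reduces us to artinian $R$. Then $S$ is a closed subgroup. Suppose that it contains $Z_R$, and let $f\in R[t]$ vanish on $S$. In the first case, $f$ vanishes at all integers. In the second, $f(\varepsilon_1+\dots+\varepsilon_m)=0$ in $R[\varepsilon_1,\dots,\varepsilon_m]/(\varepsilon_i^2)$ for all $m$. Either way $f=0$, since $R$ is a $\Q$-algebra.

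For general $R$, both spaces are the limits of their values on the truncations of $R$. It therefore suffices to pass from a ring $R'$ to a square-zero extension of $R'$ by a module $M$. Let $T$ be $B\Ga$ or $\Sigma Z$. The extensions of a lift $s\colon T_{R'}\to\sY$ are the nullhomotopies of an obstruction map $s^*\LL_{\sY/BG}\to\sO_T\otimes M[1]$, which is natural in $T$. So it is enough to know that
\[
D_{\mathrm{qc}}((B\Ga)_{R'})\to D_{\mathrm{qc}}((\Sigma Z)_{R'})
\]
is fully faithful. The source is generated by its unit, and both units are compact. The endomorphisms of both units are $R'\oplus R'[-1]$, with the second summand generated by the coordinate $t$. This proves full faithfulness.
\end{proof}

Let $N\subset\fg$ be the nilpotent cone. It is reduced, and it is cut out by the regular sequence $c_1,\dots,c_n$. The exponential identifies $N$ with the unipotent variety in $G$, which is cut out by the regular sequence formed by the characters of the $a_i$. The formula $(\xi,t)\mapsto\exp(t\xi)$ defines a map $[N/G]\to\Map(B\Ga,BG)$. The two cases of Lemma \ref{lem:exp} therefore give an equivalence over $[N/G]$, natural in $\sY$:
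\begin{equation}\label{eq:exp}
\sL\sY\times_{[G/G]}[N/G]\simeq\mathbb T[-1]\sY\times_{[\fg/G]}[N/G].
\end{equation}

\subsection{Sums and products}

\begin{prop}\label{prop:HH}
For perfect quotient stacks $\sY$ there is a natural equivalence
\[
\delta_{HH}(\sY)\simeq\fib\Bigl(\bigoplus_jP^j_\Q(\sY)\to\prod_jP^j_\Q(\sY)\Bigr).
\]
\end{prop}

\begin{proof}
Let $Q$ be the pushforward to $[N/G]$ of the structure sheaf of \eqref{eq:exp}. The right-hand description grades $Q$ by weights $j\ge0$. Since $HH(\sY)=\sO(\sL\sY)$ by \cite{BFN}, we get
\[
HH(\sY)/I\simeq R\Gamma(Q)\simeq\bigoplus_jP^j_\Q(\sY).
\]

Let $A$ be the pushforward of $\sO$ along the unit $\Spec\Q\to[G/G]$. The functor $\sL$ preserves fibre products, so \eqref{eq:tot} and base change give
\[
\RK HH(\sY)/I\simeq\Tot R\Gamma([G/G],F\otimes A^{\otimes(\bullet+1)}),\qquad F=\exp_*Q.
\]
Let $\fm\subset\sO_G$ be the ideal of the unit. Both this totalization and $\lim_rR\Gamma(F\otimes\sO_G/\fm^r)$ map to
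\[
\lim_r\Tot R\Gamma(F\otimes\sO_G/\fm^r\otimes A^{\otimes(\bullet+1)}).
\]
We claim that both maps are equivalences. Note that $A$ is the tensor product of $\sO_G/\fm$ with the regular representation of $G$. For the first map, the tower $\{A\otimes\fm^r\}$ is pro-zero: its homotopy sheaves are pro-zero by Artin--Rees, and its amplitude is bounded because $G$ is regular. For the second, $\sO_G/\fm$ is a summand of $A$. Hence $\sO_G/\fm^r$ is a finite extension of summands of $A$-modules, and the Amitsur complex of an $A$-module is split.

By Artin--Rees again, $\{\sO_N\otimes\sO_G/\fm^r\}$ is pro-isomorphic to $\{\sO_N/\fm_N^r\}$, where $\fm_N$ is the ideal of positive weights. We conclude that
\[
\RK HH(\sY)/I\simeq\lim_rR\Gamma(Q\otimes_{\sO_N}\sO_N/\fm_N^r).
\]
The complex underlying $Q\otimes\sO_N/\fm_N$ is $\sO(\mathbb T[-1]Y)=\bigoplus_jR\Gamma(Y,\Lambda^j\LL_Y)[j]$. It is weight-finite, because $\LL_Y$ is connective and $Y$ has finite cohomological dimension. So each term of the tower is weight-finite, and is therefore the product of its weight pieces. The $r$-th term agrees with $R\Gamma(Q)$ in weights less than $r$. Hence the limit is $\prod_jP^j_\Q(\sY)$.
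\end{proof}

\section{Atiyah--Segal completion theorem for $K$-theory}\label{sec:K}

\subsection{The smooth case}
For separated $Y$, the next result is contained in \cite[Theorem 1.1]{KN}. We include a proof, by Thomason's reduction to a torus, to cover our conventions.

\begin{prop}\label{prop:smooth}
If $\sY$ is a smooth quotient stack, then $\delta_K(\sY)=0$.
\end{prop}

\begin{proof}
On smooth stacks $K$-theory agrees with $G$-theory. So it satisfies the projective bundle formula, homotopy invariance for affine bundles, and localization \cite{Tho,KhaG}. In particular, if $\sT'\to\sT$ is the $\Gm$-torsor of a line bundle $L$, then $K(\sT')\simeq K(\sT)/(1-[L])$. These equivalences come from functors that are linear over the base. They are therefore compatible with \eqref{eq:tot}, and they hold for $\delta_K$.

Let $T\subset B\subset G$ be the diagonal torus and a Borel subgroup. Then $\delta_K(\sY)$ is a summand of $\delta_K([Y/B])\simeq\delta_K([Y/T])$. If $t_1,\dots,t_n$ are the standard characters of $T$, then
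\[
\delta_K([Y/T])/(1-t_1,\dots,1-t_n)\simeq\delta_K(Y)=0,
\]
because $Y$ is an algebraic space. Since $(1-t_i)^n\in I\cdot K_0(BT)$, each $1-t_i$ acts nilpotently on the homotopy groups of $\delta_K([Y/T])$ and of its successive quotients. Hence $\delta_K([Y/T])=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}
The functors $\delta_K$ and $\Theta^*$ satisfy Zariski excision and vanish on smooth stacks. So we may replace $\sX$ by a locally basic neighbourhood of $\Sing(\sX)$, and work with presheaves on $\mathsf C$.

By \eqref{eq:filt}, $P^j_\Q$ is decomposable. Its singular part $\Theta^j_\Q$ has a finite filtration with graded pieces $\Theta^{j-a}\otimes_k\Omega^a_{k/\Q}[a]$. By Proposition \ref{prop:HH}, $\delta_{HH}$ is decomposable, with
\[
\delta_{HH}^\sing\simeq\fib\Bigl(\bigoplus_j\Theta^j_\Q\to\prod_j\Theta^j_\Q\Bigr).
\]
By functoriality, the circle action on $\delta_{HH}$ induces one on $\delta_{HH}^\sing$. So $\delta_{HC^-}=\delta_{HH}^{hS^1}$ is decomposable, with singular part $(\delta_{HH}^\sing)^{hS^1}$.

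Now consider the fibre sequence $\delta_K\to\delta_{HC^-}\to\delta_{\Kinf}[1]$. Its first term vanishes on smooth objects by Proposition \ref{prop:smooth}, and its last term is excisive by Proposition \ref{prop:kinf}. Uniqueness of the decomposition gives
\[
\delta_K(\sX)\simeq\bigl(\delta_{HH}^\sing(\sX)\bigr)^{hS^1}.
\]
A rational spectrum $M$ with circle action sits in a cofibre sequence $M^{hS^1}[-2]\to M^{hS^1}\to M$. Thus $M^{hS^1}=0$ if and only if $M=0$. It follows that AS completion holds for $\sX$ if and only if $\Theta^*_\Q(\sX)$ is weight-finite.

It remains to replace $\Q$ by $k$. For each $\sY$ the complexes $P^j(\sY)$ are bounded below uniformly in $j$, because $\sP_\sY$ is connective. By resolution and induction on dimension, the same holds for $P^j_\cdh(\sX)$, and hence for $\Theta^j(\sX)$. So the values of $a$ that contribute to $\pi_i\Theta^j_\Q(\sX)$ are bounded in terms of $i$ alone. Therefore $\Theta^*_\Q(\sX)$ is weight-finite if $\Theta^*(\sX)$ is.

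Conversely, suppose that $\Theta^*(\sX)$ is not weight-finite. Let $i$ be minimal such that $\pi_i\Theta^j(\sX)\ne0$ for infinitely many $j$. For large $j$, the graded pieces with $a\ge1$ are $(i+1)$-connective. Hence $\pi_i\Theta^j_\Q(\sX)\cong\pi_i\Theta^j(\sX)$ for large $j$, and $\Theta^*_\Q(\sX)$ is not weight-finite. \qed

\subsection{The nilpotent cone of a stack}
Let $\sZ$ be a classical quotient stack. The fibre of $\Spec\pi_0\Sym(\LL_{\sZ/k}[1])$ over a point $z$ is the Lie algebra of the stabilizer $G_z$. Put
\[
\sR_\sZ=(\pi_0\sP_\sZ)_\red,\qquad \sN_\sZ=\Spec_\sZ\sR_\sZ.
\]
Then $\sN_\sZ$ is the reduced stack of pairs $(z,\xi)$ with $\xi\in\Lie G_z$ nilpotent, and the grading comes from scaling $\xi$. In particular, $\sR_\sZ$ does not depend on the presentation of $\sZ$.

\begin{defn}
We call $\sZ$ \textbf{nil-finite} if $R\Gamma(\sZ,F^*)$ is weight-finite for every finitely generated graded $\sR_\sZ$-module $F^*$.
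\end{defn}

\begin{prop}\label{prop:nilfin}
Let $\sZ$ be a classical quotient stack.
\begin{enumerate}
\item If the closed points of $\sZ$ have reductive stabilizers, then $\sZ$ is nil-finite.
\item If $\sZ$ is nil-finite and $f\colon\sY\to\sZ$ is a proper representable map of classical stacks, then $\sY$ is nil-finite.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose first that $\sZ=[\Spec A/GL_m]$. Then $\sN_\sZ=[\Spec R/GL_m]$ for a reduced, finitely generated graded algebra $R$. Let $(z,\xi)$ be a $\bar k$-point of $\Spec R$ with closed orbit. By Matsushima's theorem its stabilizer is reductive. This stabilizer is the centralizer of $\xi$ in $G_z$, and it contains $\exp(\bar k\xi)$ as a central unipotent subgroup. Hence $\xi=0$.

An invariant function of positive weight therefore vanishes on all closed orbits. Every orbit closure contains a closed orbit, so the function is zero. Thus $R^{GL_m}$ is concentrated in weight $0$. By Hilbert's finiteness theorem, $\Gamma(\sZ,F^*)$ is a finite $R^{GL_m}$-module. So it has only finitely many weights, and there is no higher cohomology.

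In general, Lemma \ref{lem:basic}(2) gives an affine \'etale cover $[\Spec A/GL_m]\to\sZ$. Each term $\sW_p$ of its \v Cech nerve is of the form just treated, and $\sR_{\sW_p}$ is the pullback of $\sR_\sZ$. The group $H^i(\sZ,F^j)$ is a subquotient of $\Gamma(\sW_i,F^j)$, so it vanishes for large $j$.

(2) A representable map is injective on stabilizers, so $\sN_\sY$ is closed in $\sY\times_\sZ\sN_\sZ$. Hence $\sN_\sY\to\sN_\sZ$ is proper. The finitely many nonzero sheaves $R^qf_*F^*$ are thus finitely generated over $\sR_\sZ$, and the Leray spectral sequence concludes the proof.
\end{proof}

\begin{thm}\label{thm:suff}
Let $\sX$ be admissible and almost of finite type. If $\Sing(\sX)$ is nil-finite, then AS completion holds for $\sX$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:crit} it suffices to show that $\Theta^*(\sX)$ is weight-finite. We prove this by induction on dimension, without assuming admissibility.

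Put $\sZ=\Sing(\sX)$. Call a graded $\sP_\sX$-module \emph{coherent} if it is bounded below and its homotopy sheaves are finitely generated over $\pi_0\sP_\sX$. We make two observations.

First, let $f\colon\sY\to\sX$ be proper and representable, with $\sY$ almost of finite type. Then $f_*\sP_\sY$ is coherent. Indeed, $\LL_{\sY/k}[1]$ is connective and almost perfect, so each $\pi_i\sP_\sY$ is finitely generated over $\pi_0\sP_\sY$. Moreover, $\Spec\pi_0\sP_\sY$ is proper over $\Spec\pi_0\sP_\sX$.

Second, let $F$ be a coherent module that vanishes outside $\sZ$. Then $R\Gamma(\sX,F)$ is weight-finite. Indeed, each $\pi_sF$ has a finite filtration by finitely generated graded $\sR_\sZ$-modules, and only finitely many $s$ contribute to a given homotopy group of $R\Gamma(\sX,F)$.

The map $\sX_\red\to\sX$ is an isomorphism outside $\sZ$. By the two observations, the fibre of $P^*(\sX)\to P^*(\sX_\red)$ is weight-finite. It is also the fibre of $\Theta^*(\sX)\to\Theta^*(\sX_\red)$. Since $\Sing(\sX_\red)$ is closed in $\sZ$, it is nil-finite. So we may assume that $\sX$ is reduced.

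Choose a resolution $\sX'\to\sX$ that is an isomorphism outside $\sZ$, and let $\sZ'$ be the preimage of $\sZ$. The total fibres of $\Theta^*$ and of $P^*$ on the resulting square agree, and they are weight-finite by the two observations. We have $\Theta^*(\sX')=0$. The stacks $\sZ$ and $\sZ'$ have smaller dimension, and their singular loci are nil-finite by Proposition \ref{prop:nilfin}(2). By induction, $\Theta^*(\sZ)$ and $\Theta^*(\sZ')$ are weight-finite. Hence so is $\Theta^*(\sX)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
In both cases $\sX$ is admissible by Lemma \ref{lem:basic}, and $\Sing(\sX)$ is nil-finite by Proposition \ref{prop:nilfin}. So Theorem \ref{thm:suff} applies. \qed

\begin{rem}[The ANS case]\label{rem:ans}
Let $\sY=[Y/G]$ be ANS, with arbitrary homotopy sheaves. Then $\sN_{\sY^\cl}$ is the zero section, so every element of $\fg^*$ is nilpotent in $\pi_0\sP_\sY|_Y$. Killing a basis of $\fg^*$ turns $\sP_\sY|_Y$ into a finite sum of shifts of $\Sym(\LL_{Y/k}[1])$. Each homotopy sheaf of the latter has finitely many weights, and by nilpotence the same holds for $\sP_\sY$. Hence $P^*(\sY)$ is weight-finite. By resolution, so is $P^*_\cdh(\sY)$. Thus Theorem \ref{thm:crit} implies \cite[Theorem 1.1.1]{EKS}.
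\end{rem}

\section{Converses and counterexamples}\label{sec:conv}

\subsection{Square-zero extensions}
Let $\sX$ be a classical, locally basic quotient stack. For a connective quasi-coherent complex $M$ with $\pi_0M$ coherent, put $\sX[M]=\Spec_\sX(\sO\oplus M)$. This is again a locally basic quotient stack.

\begin{lem}\label{lem:sq}
If AS completion holds for $\sX[M]$, then $R\Gamma(\sX,M\otimes\sP_\sX)$ is weight-finite.
\end{lem}

\begin{proof}
Grade $\sO\oplus M$ with $M$ in degree one, and let $B^*$ be the degree one summand of $\Hdg^*(\sX[M])$. The functor $\Hdg^*_\cdh$ does not see $M$. So $B^*\otimes_{k[c]}k$ is a summand of $\Theta^*(\sX[M])$, and it is weight-finite by Theorem \ref{thm:crit}.

Put $A^j=R\Gamma(\sX,M\otimes\Lambda^j\LL_{\sX/k})[j]$. The complex $\LL_{\sX[M]/\sX}$ vanishes in degree zero and equals $M$ in degree one. The transitivity triangle thus gives a $k[c]$-linear cofibre sequence
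\[
A^{j-1}\xrightarrow{\ \theta\ }A^j\to B^j\to A^{j-1}[1].
\]
The last map has a $k$-linear section. For a free module over a polynomial ring, the section is $m\otimes\omega\mapsto d(m\omega)$. This formula is natural, so it extends to all derived affine schemes by sifted colimits. It then extends to $\sX$ by right Kan extension. Indeed, $B^j$ is right Kan extended from affine schemes over $\sX$, and hence so is $A^j$, by induction on $j$.

It follows that $\theta$ is zero on $\pi_*A^*$. Therefore $\theta$ is nilpotent on the homotopy groups of $\bar A^*=A^*\otimes_{k[c]}k=R\Gamma(\sX,M\otimes\sP_\sX)$. The cofibre of $\theta$ on $\bar A^*$ is weight-finite, so $\theta\colon\pi_i\bar A^{j-1}\to\pi_i\bar A^j$ is surjective for large $j$. Together with nilpotence, this gives $\pi_i\bar A^j=0$ for large $j$.
\end{proof}

This shows that nil-finiteness is exactly the condition for AS completion to survive thickenings.

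\begin{thm}\label{thm:equiv}
For a classical, locally basic quotient stack $\sX$, the following are equivalent.
\begin{enumerate}
\item $\sX$ is nil-finite.
\item AS completion holds for every stack that is almost of finite type and projective over $\sX$.
\item AS completion holds for $\sX[M]$, for every coherent sheaf $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{prop:nilfin}(2) and Theorem \ref{thm:suff} show that (1) implies (2). Clearly (2) implies (3).

Assume (3). We show by descending induction on $i$ that, for every finitely generated graded $\pi_0\sP_\sX$-module $F$, we have $H^i(\sX,F^j)=0$ for large $j$. This is clear if $i$ exceeds the cohomological dimension of $\sX$.

For suitable $a_0$, the map $F_1=\bigoplus_{a\le a_0}F^a\otimes\sP_\sX\to F$ is surjective on $\pi_0$. Its fibre $F_2$ is connective, with finitely generated homotopy sheaves. Consider the exact sequence
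\[
H^i(\sX,F_1^j)\to H^i(\sX,F^j)\to H^{i+1}(\sX,F_2^j).
\]
The left term vanishes for large $j$ by Lemma \ref{lem:sq}. The right term is built from finitely many of the groups $H^{i+1+s}(\sX,\pi_sF_2^j)$ with $s\ge0$, so it vanishes for large $j$ by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BH}}
Clearly (2) implies (3).

\emph{(1) implies (2).} By Theorem \ref{thm:equiv} we must show that $BH$ is nil-finite. We may assume that $k=\bar k$. We may also assume that $H$ is connected, since $R\Gamma(H,-)$ is a summand of $R\Gamma(H^\circ,-)$.

Write $H=U\rtimes L$ with $L$ reductive, and put $\fu=\Lie U$. After conjugation, the cocharacter in (1) lies in a maximal torus of $L$. The sum of its Weyl conjugates is central in $L$, and it still has positive weights on $\fu$. The nilpotent cone of $\fh=\Lie H$ is $\fu\times N_L$, where $N_L$ is the nilpotent cone of $L$. Hence $\sO(\fu\times N_L)^L=\sO(N_L)^L=k$.

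For a finitely generated equivariant module $F$, the cohomology $H^*(H,F)$ is a subquotient of $(\Lambda^*\fu^*\otimes F)^L$. This space is finite-dimensional by Hilbert's theorem.

\emph{(3) implies (1).} Replace $H$ by $H^\circ$. By Lemma \ref{lem:sq} with $M=\sO$, the complex $R\Gamma(H,\sO(\fh))\otimes_{k[c]}k$ is weight-finite. It is bounded, and finite-dimensional in each weight, so it is finite-dimensional. By the graded Nakayama lemma, $H^*(H,\sO(\fh))$ is a finite $k[c]$-module. We may now extend scalars to $\bar k$.

Choose a Borel subgroup $B\subset H$ with maximal torus $T$ and Weyl group $W$. Write $\fb=\ft\oplus\fn$, where $\fn\supset\fu$ is the Lie algebra of the unipotent radical of $B$. The map $H\times^B\fb\to\fh$ is a flat base change of the Grothendieck--Springer map of $H/U$. Therefore
\[
R\Gamma(B,\sO(\fb))\simeq R\Gamma(H,\sO(\fh))\otimes_{\sO(\ft)^W}\sO(\ft).
\]
The functions $c_i$ on $\fb$ are pulled back from $\ft$, so this complex is perfect over $\sO(\ft)$. Taking fibres, we find that
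\begin{equation}\label{eq:fd}
R\Gamma(B,\sO(s+\fn))\text{ is finite-dimensional for every }s\in\ft.
\end{equation}

Let $\alpha_1,\dots,\alpha_d$ be the weights of $T$ on $\fn$. We first show that none is zero. Choose $s$ on which no nonzero weight vanishes. By the Jordan decomposition, the map $B\times^{Z_B(T)}(s+\fn^T)\to s+\fn$ is bijective. It is a map of smooth varieties in characteristic zero, so it is an isomorphism. Thus $\sO(s+\fn)^B$ contains the polynomial ring $\sO(\fn^T/[\fn^T,\fn^T])$. Since $\fn^T$ is nilpotent, \eqref{eq:fd} forces $\fn^T=0$.

Next take $s=0$. By \eqref{eq:fd}, the series $\chi(q)=\sum_jq^j\chi\bigl(R\Gamma(B,\Sym^j\fn^*)\bigr)$ is a polynomial. The Chevalley--Eilenberg complex shows that $\chi(q)$ is the constant term in $z\in T$ of $\prod_i(1-z^{-\alpha_i})/(1-qz^{-\alpha_i})$. We have
\[
\frac{1-w}{1-qw}=1+(1-q^{-1})\sum_{m\ge1}q^mw^m.
\]
Let $C=\{m\in\mathbb R_{\ge0}^d:\sum m_i\alpha_i=0\}$. Expanding the product gives
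\[
\chi(q)=\sum_\sigma(1-q^{-1})^{e(\sigma)}F_\sigma(q),\qquad
F_\sigma(q)=\sum_{m\in\sigma^\circ\cap\mathbb Z^d}q^{m_1+\dots+m_d}.
\]
Here $\sigma$ runs over the faces of $C$, and $e(\sigma)$ is the number of coordinates that are nonzero on the relative interior $\sigma^\circ$.

The rational function $F_\sigma$ has a pole of order $\dim\sigma$ at $q=1$. As no $\alpha_i$ is zero, $\dim\sigma<e(\sigma)$ for every $\sigma\ne0$. Hence $\chi(1)=1$. On the other hand, Stanley's reciprocity theorem \cite[\S4.5]{Sta} gives $F_\sigma(\infty)=(-1)^{\dim\sigma}$. If $C\ne0$, Euler's relation then yields
\[
\chi(\infty)=\sum_\sigma(-1)^{\dim\sigma}=0,
\]
which is impossible for a nonzero polynomial. So $C=0$. By Gordan's theorem, some cocharacter of $T$ is positive on all the $\alpha_i$, and in particular on the weights of $\fu$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
(1) By Theorem \ref{thm:equiv}, it suffices to find a representation $V$ of $H$ such that $[V/H]$ is not nil-finite and has the origin as its only closed point. A suitable square-zero extension of $V$ is then the required scheme $X$.

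If $H$ does not satisfy the conditions of Theorem \ref{thm:BH}, take $V=0$. Otherwise, let $\mathfrak z\ne0$ be the centre of $\Lie U$, and take $V=\mathfrak z^*$. Over $\bar k$ a cocharacter contracts $V$, so the origin is the only closed point. The group $U$ acts trivially on $V$, so $[(V\times\mathfrak z)/H]$ is a closed subcone of $\sN_{[V/H]}$. The powers of the pairing $V\times\mathfrak z\to\mathbb A^1$ are nonzero invariant functions on this subcone, one in every weight. Hence $[V/H]$ is not nil-finite.

(2) Choose a field-valued point $x\colon\Spec\ell\to\sX$ such that $G_x^\circ$ is not a torus. The map $x$ is affine. Put $M=x_*\sO[1]$, so that $\sX[M]$ has classical truncation $\sX$. By the projection formula,
\[
R\Gamma(\sX,M\otimes\sP_\sX)\simeq x^*\sP_\sX[1].
\]
The ring $\pi_0x^*\sP_\sX$ surjects onto the coordinate ring of the nilpotent cone of $\Lie G_x$. This cone has positive dimension, so the ring has infinitely many weights. By Lemma \ref{lem:sq}, AS completion fails for $\sX[M]$. \qed

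\end{document}
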